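\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[A Short Proof of Blow-up for Inhomogeneous BNLS]{A Short Proof of Nonradial Blow-up for the Mass-Critical Inhomogeneous Biharmonic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mass-critical biharmonic Schr\"odinger equation with a focusing inhomogeneous nonlinearity,
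\[
i\partial_tu=\Delta^2u-|x|^{-b}|u|^{\frac{8-2b}{N}}u, \quad 0<b<\min\{4,N/2\}.
\]
Nguyen and Dinh recently showed that all its $H^2(\R^N)$ solutions of negative energy blow up in finite time, in both time directions. We give a short proof of their theorem. The dyadic localization analysis is replaced by an average of the classical Gagliardo--Nirenberg inequality over the radius of a cutoff. The resulting Riccati inequality holds on the whole interval of existence, and it bounds the length of this interval in terms of the mass and the energy alone.
\end{abstract}

\maketitle

\section{Introduction and main result}
\label{sec:intro}

This note concerns the Cauchy problem for the inhomogeneous biharmonic nonlinear Schr\"odinger equation
\begin{equation}\label{eq:ibnls}
\begin{cases}
i\partial_tu=\Delta^2u-|x|^{-b}|u|^{p}u,\\
u(0)=u_0\in H^2(\R^N),
\end{cases}
\quad p=\frac{8-2b}{N},\quad 0<b<\min\{4,N/2\}.
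\end{equation}
With $q:=p+2$, its conserved mass and energy are
\[
M(u)=\|u\|_{L^2}^2,
\quad
E(u)=\frac12\|\Delta u\|_{L^2}^2-\frac1q\int_{\R^N}|x|^{-b}|u|^q\,dx.
\]
The power $p$ is mass-critical: if $u$ solves the equation and $\lambda>0$, then so does $u_\lambda(t,x):=\lambda^{N/2}u(\lambda^4t,\lambda x)$, and
\begin{equation}\label{eq:scaling}
M(u_\lambda)=M(u),\quad E(u_\lambda)=\lambda^4E(u).
\end{equation}

Fourth-order dispersion entered the modeling of intense laser beams through the work of Karpman and Shagalov \cite{Karpman,KS}. For $b=0$, Boulenger and Lenzmann \cite{BL} adapted the localized virial method of Ogawa and Tsutsumi \cite{OT} to this setting. At the mass-critical power, they showed that a radial solution of negative energy blows up in finite or infinite time. L.~Dinh \cite{LD} has recently excluded the second possibility for $N\ge2$.

For $b>0$, Cho, Ozawa and Wang \cite{COW} obtained blow-up in the case $b=2$ under additional assumptions on the data. It was later understood that the decay of $|x|^{-b}$ can take the place of radial symmetry. Cardoso and Farah \cite{CF} used this for the mass-critical second-order equation, and V.~D.~Dinh \cite{Dinh} for the fourth-order equation with $b=2$ and an additional second-order dispersion. For \eqref{eq:ibnls} itself, Bai, Majdoub and Saanouni \cite{BMS} obtained blow-up in finite or infinite time for all data of negative energy. Nguyen and Dinh \cite{ND} then proved that the blow-up time is always finite. Our purpose is to simplify the proof of this last result.

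We use the local theory of Liu and Zhang \cite{LZ}; see in particular Corollary~1.6 there. Each $u_0\in H^2(\R^N)$ generates a unique maximal solution $u\in C((-T_-,T_+);H^2(\R^N))$, which conserves mass and energy. Its $H^2$ norm tends to infinity at any finite endpoint of $(-T_-,T_+)$.

\begin{theorem}[Finite-time blow-up with a lifespan bound]\label{thm:main}
Assume that $N\ge1$ and $0<b<\min\{4,N/2\}$. If $u_0\in H^2(\R^N)$ and $E(u_0)<0$, then the maximal solution of \eqref{eq:ibnls} satisfies
\begin{equation}\label{eq:lifespan}
T_-+T_+\le\frac{C}{|E(u_0)|},
\end{equation}
where $C$ depends only on $N$, $b$ and $M(u_0)$. Thus $T_+$ and $T_-$ are both finite, and
\[
\lim_{t\uparrow T_+}\|u(t)\|_{H^2}=\lim_{t\downarrow-T_-}\|u(t)\|_{H^2}=\infty.
\]
\end{theorem}

\begin{remark}[On the lifespan bound]
The finiteness of $T_\pm$ is \cite[Theorem~1.1]{ND}. The bound \eqref{eq:lifespan} is not stated there, and is a by-product of our proof. The power of $|E(u_0)|$ in it is the only possible one, because the mass and the product $|E(u_0)|(T_-+T_+)$ are both scale invariant.
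\end{remark}

Let us describe the proof and what it owes to earlier work. The strategy is that of Nguyen and Dinh \cite{ND-system,ND}, also used in \cite{LD}. One takes a virial multiplier whose Hessian falls below the identity by a multiple of $|x|^4$ near the origin. The derivative of the localized virial then contains a negative weighted kinetic term, called the defect. The defect absorbs the errors and also controls the virial itself, which leads to a Riccati inequality. We also use the observation of \cite{LD} that one integration by parts bounds both the linear errors and the virial. The simplifications are the following.

The main one concerns the nonlinear error, which is the technical core of \cite{ND}. It is estimated there by means of three nested families of dyadic annuli, a local $H^2$ estimate and an interpolation on each annulus, and a summation over the annuli. The radial argument of \cite{LD} is dyadic as well. We need no decomposition. H\"older's inequality first removes $b$ and reduces the problem to the exponent $2+8/N$. At this exponent the Gagliardo--Nirenberg inequality is \emph{linear} in the kinetic energy. We may therefore apply it outside a ball and integrate over the radius, and Tonelli's theorem produces the required weight on both sides. Such layer-cake arguments are familiar for other inequalities, see e.g.\ \cite{DK}. The estimate obtained is a relative of Lin's power-weight inequalities \cite{Lin}, which we do not use.

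The second simplification concerns the rest of the argument. We fix a single multiplier, which is a polynomial on the unit ball, and rescale the solution at the end, in the spirit of \cite{OT1}. Hence no localization radius or small parameter has to be tracked. Moreover, we treat the square of the virial $\cM$ as one more error term. This gives
\[
\cM'+\cM^2\le16E(u_0)+K
\]
at all times, where $K$ depends on the solution only through its mass. After rescaling, $\arctan\cM$ decreases at rate at least one. This settles both time directions at once, with no need to wait until $\cM$ is large and negative.

In what follows, integrals without a stated domain are over $\R^N$, and $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $N$ and $b$. Section~\ref{sec:multiplier} defines the multiplier, and Section~\ref{sec:weighted} contains the two interpolation estimates. The Riccati inequality is obtained in Section~\ref{sec:virial} and the theorem in Section~\ref{sec:blowup}. As in \cite{ND}, the inputs are the local theory, the classical Gagliardo--Nirenberg inequality and the standard virial identity. For completeness, the last of these is verified in Appendix~\ref{app:virial}.

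\section{The multiplier and its defect}
\label{sec:multiplier}

We define a weight and the corresponding defect by
\[
\rho(x):=\min\{|x|,1\},
\quad
\cD(u):=\int\rho^4|\Delta u|^2\,dx.
\]
Fix a smooth nonincreasing function $h$ on $[0,\infty)$ such that
\[
h(r)=1-\frac{r^4}{2}\quad\text{for }r\le1,
\qquad
h(r)=0\quad\text{for }r\ge2,
\]
and put $\phi(x):=-\int_{|x|}^\infty rh(r)\,dr$. Writing $h$ for $h(|x|)$, we have $\nabla\phi=hx$.

\begin{lemma}[Bounds on the multiplier]\label{lem:multiplier}
The function $\phi$ belongs to $C_c^\infty(\R^N)$ and satisfies
\begin{equation}\label{eq:hessian}
D^2\phi\le\Bigl(1-\frac{\rho^4}{2}\Bigr)I
\end{equation}
in the sense of quadratic forms, as well as
\begin{equation}\label{eq:derivatives}
|\nabla\phi|\lesssim\rho,
\quad
|D^4\phi|\lesssim\rho^2,
\quad
|1-h|+|N-\Delta\phi|\lesssim\rho^4.
\end{equation}
\end{lemma}

\begin{proof}
Since $h'\le0$, we have $D^2\phi=hI+h'\,x\otimes x/|x|\le hI$ and $h\le1-\rho^4/2$, which is \eqref{eq:hessian}. On the unit ball, $\phi=\phi(0)+|x|^2/2-|x|^6/12$. This gives smoothness at the origin and \eqref{eq:derivatives} for $|x|\le1$. For $|x|\ge1$, the left-hand sides in \eqref{eq:derivatives} are bounded and $\rho=1$.
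\end{proof}

\section{Two weighted interpolation estimates}
\label{sec:weighted}

In this section $u$ is any function in $H^2(\R^N)$, and $m:=\|u\|_{L^2}^2$. The first estimate is a variant of \cite[(5.8)]{LD}.

\begin{lemma}[Gradient bound]\label{lem:gradient}
We have
\[
\|\rho\nabla u\|_{L^2}^2\le2m^{1/2}\cD(u)^{1/2}+4m.
\]
\end{lemma}

\begin{proof}
Let $G:=\|\rho\nabla u\|_{L^2}$. We integrate by parts and use $|\nabla\rho|\le1$ to get
\[
G^2=-\re\int\overline u\,\bigl(\rho^2\Delta u+2\rho\nabla\rho\cdot\nabla u\bigr)\,dx
\le m^{1/2}\cD(u)^{1/2}+2m^{1/2}G.
\]
The claim follows since $2m^{1/2}G\le2m+G^2/2$.
\end{proof}

The second estimate is deduced from the Gagliardo--Nirenberg inequality \cite{Nirenberg}
\begin{equation}\label{eq:GN}
\int|f|^{2+8/N}\,dx\lesssim\|f\|_{L^2}^{8/N}\int|\Delta f|^2\,dx,
\quad f\in H^2(\R^N),\quad N\ge1.
\end{equation}

\begin{proposition}[Averaged Gagliardo--Nirenberg inequality]\label{prop:averaged}
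We have
\[
\int\rho^4|u|^{2+8/N}\,dx\lesssim m^{4/N}\bigl(\cD(u)+m\bigr).
\]
\end{proposition}

\begin{proof}
Fix a smooth function $\chi:\R^N\to[0,1]$ with $\chi=0$ for $|x|\le1/2$ and $\chi=1$ for $|x|\ge1$. For $0<r<1$, let $\chi_r(x):=\chi(x/r)$. The derivatives of $\chi_r$ are supported in $\{|x|\le r\}$, where $1/r\le1/\rho$. By the product rule,
\[
|\Delta(\chi_ru)|\lesssim\rho^{-2}g,
\quad\text{where}\quad
g:=\rho^2|\Delta u|+\rho|\nabla u|+|u|.
\]
Thus \eqref{eq:GN} with $f=\chi_ru$ gives, uniformly in $r$,
\[
\int_{|x|>r}|u|^{2+8/N}\,dx\lesssim m^{4/N}\int_{|x|>r/2}\rho^{-4}g^2\,dx.
\]
Multiply by $4r^3$ and integrate over $0<r<1$. Since
\[
\int_0^{\min\{|x|,1\}}4r^3\,dr=\rho^4,
\quad
\int_0^{\min\{2|x|,1\}}4r^3\,dr\le16\rho^4,
\]
Tonelli's theorem yields
\[
\int\rho^4|u|^{2+8/N}\,dx\lesssim m^{4/N}\|g\|_{L^2}^2.
\]
Finally, $\|g\|_{L^2}^2\lesssim\cD(u)+m$ by Lemma~\ref{lem:gradient}.
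\end{proof}

\section{The Riccati inequality for the localized virial}
\label{sec:virial}

Let $u$ be a maximal solution of \eqref{eq:ibnls}, let $m:=M(u_0)$, and set
\[
\cM(t):=2\im\int\overline{u(t)}\,\nabla\phi\cdot\nabla u(t)\,dx.
\]
We write subscripts $j,k,l$ for spatial derivatives and sum over repeated indices. The standard virial identity states that $\cM$ is of class $C^1$ and
\begin{equation}\label{eq:virial}
\begin{aligned}
\cM'(t)={}&8\int\phi_{jk}\,\overline{u}_{jl}\,u_{kl}\,dx
-\frac2q\int(p\Delta\phi+2bh)|x|^{-b}|u|^q\,dx\\
&+\int\Bigl(-4(\Delta\phi)_{jk}\,\overline u_j\,u_k-2(\Delta^2\phi)|\nabla u|^2+(\Delta^3\phi)|u|^2\Bigr)dx.
\end{aligned}
\end{equation}
See \cite[Lemma~3.1]{BL} for $b=0$, and \cite[Section~2.3]{BMS} or Appendix~\ref{app:virial} for $b>0$.

\begin{proposition}[Riccati inequality]\label{prop:riccati}
There is a constant $K=K(N,b,m)\ge0$ such that
\[
\cM'(t)+\cM(t)^2\le16E(u_0)+K
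\quad\text{for all }t\in(-T_-,T_+).
\]
\end{proposition}

\begin{proof}
We fix $t$ and abbreviate $\cD=\cD(u(t))$.

\medskip
\noindent
\emph{Step 1. The energy and the defect.}
We have $\int\overline u_{jl}u_{jl}\,dx=\|\Delta u\|_{L^2}^2$ by Plancherel's theorem, and $|\Delta u|^2\le N\overline u_{jl}u_{jl}$ pointwise. Hence \eqref{eq:hessian} implies
\[
8\int\phi_{jk}\,\overline u_{jl}\,u_{kl}\,dx\le8\|\Delta u\|_{L^2}^2-\frac4N\cD.
\]
Since $Np+2b=8$, the bounds \eqref{eq:derivatives} give $|p\Delta\phi+2bh-8|\lesssim\rho^4$. They also show that the second line of \eqref{eq:virial} is $O(\|\rho\nabla u\|_{L^2}^2+m)$, and that $\cM^2\lesssim m\|\rho\nabla u\|_{L^2}^2$. Using $|x|^{-b}\le\rho^{-b}$ and the conservation of energy, we arrive at
\begin{equation}\label{eq:step1}
\cM'+\cM^2\le16E(u_0)-\frac4N\cD
+C_{N,b}\Bigl(m+(1+m)\|\rho\nabla u\|_{L^2}^2+\int\rho^{4-b}|u|^q\,dx\Bigr).
\end{equation}

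\medskip
\noindent
\emph{Step 2. The errors are sublinear in the defect.}
Let $\theta:=1-b/4\in(0,1)$, so that $4-b=4\theta$ and $q=2+8\theta/N$. By H\"older's inequality,
\[
\int\rho^{4-b}|u|^q\,dx
=\int\bigl(\rho^4|u|^{2+8/N}\bigr)^{\theta}\bigl(|u|^2\bigr)^{1-\theta}dx
\le m^{1-\theta}\Bigl(\int\rho^4|u|^{2+8/N}\,dx\Bigr)^{\theta}.
\]
Proposition~\ref{prop:averaged} and Lemma~\ref{lem:gradient} therefore turn \eqref{eq:step1} into
\[
\cM'+\cM^2-16E(u_0)\le-\frac4N\cD+C_{N,b,m}\bigl(1+\cD^{1/2}+\cD^{\theta}\bigr).
\]
As $\theta<1$, the right-hand side is bounded above as a function of $\cD\in[0,\infty)$. We take $K$ to be its supremum.
\end{proof}

\section{Proof of the main theorem}
\label{sec:blowup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=K(N,b,M(u_0))$ be given by Proposition~\ref{prop:riccati}, and define $\lambda>0$ by
\[
16\lambda^4|E(u_0)|=K+1.
\]
The solution $u_\lambda$ exists on $(-\lambda^{-4}T_-,\lambda^{-4}T_+)$. By \eqref{eq:scaling}, it has the same mass as $u$, hence the same constant $K$, and $16E(u_\lambda)+K=-1$. Its localized virial thus satisfies $\cM'\le-(1+\cM^2)$, that is,
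\[
\frac{d}{dt}\arctan\cM(t)\le-1.
\]
The arctangent takes values in $(-\pi/2,\pi/2)$, so this can hold only on an interval of length at most $\pi$. Consequently,
\[
T_-+T_+\le\pi\lambda^4=\frac{\pi(K+1)}{16|E(u_0)|}.
\]
By the local theory, the $H^2$ norm diverges at both endpoints.
\end{proof}

\appendix

\section{The standard virial identity}
\label{app:virial}

Identity \eqref{eq:virial} is often stated with restrictions on the dimension or the multiplier. We recall the usual commutator computation (cf.\ \cite{BL}) to confirm that it holds in our setting for every $N\ge1$.

Let $J\subset(-T_-,T_+)$ be a compact interval and $F:=|x|^{-b}|u|^pu$. Put $\sigma:=2$ if $N\le4$ and $\sigma:=2N/(N-4)$ if $N\ge5$. Then
\begin{equation}\label{eq:regularity}
F\in L^\infty(J;L^{\sigma'}_{\rm loc}),
\quad
u\in L^2(J;W^{1,\sigma}).
\end{equation}
For $N\le4$, this follows from $b<N/2$ and the embeddings $H^2\subset L^s$, $2\le s<\infty$. For $N\ge5$, the first property follows from H\"older's inequality, because $H^2\subset L^\sigma$ and
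\[
\frac bN+\frac{p+1}{\sigma}=\frac{N+4-4p}{2N}<\frac1{\sigma'}.
\]
The second is part of the local theory. Indeed, \cite[Corollary~1.6]{LZ}, with the admissible pair $(2,\sigma)$, gives $u\in L^2(J;B^2_{\sigma,2})$, and $B^2_{\sigma,2}\subset W^{1,\sigma}$.

The operator $A:=2\nabla\phi\cdot\nabla+\Delta\phi$ is skew-symmetric, and
\[
\cM=\im\int\overline u\,Au\,dx,
\quad
[\Delta,A]v=4(\phi_{jk}v_k)_j+(\Delta^2\phi)v.
\]
Let $\eta_\varepsilon$ be a compactly supported mollifier in $x$, and let $v:=\eta_\varepsilon*u$. Since $i\partial_tv=\Delta^2v-\eta_\varepsilon*F$,
\begin{equation}\label{eq:mollified}
\frac{d}{dt}\im\int\overline v\,Av\,dx
=2\re\int\Delta\overline v\,[\Delta,A]v\,dx-2\re\int\overline{\eta_\varepsilon*F}\,Av\,dx.
\end{equation}
The first term on the right is the sum of the following two, in which we integrate by parts:
\begin{align*}
8\re\int\overline v_{ll}\,(\phi_{jk}v_k)_j\,dx
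&=8\re\int\overline v_{jl}\,(\phi_{jk}v_k)_l\,dx\\
&=8\int\phi_{jk}\,\overline v_{jl}\,v_{kl}\,dx-4\int(\Delta\phi)_{jk}\,\overline v_j\,v_k\,dx,\\
2\re\int(\Delta^2\phi)\,v\,\Delta\overline v\,dx
&=\int(\Delta^3\phi)|v|^2\,dx-2\int(\Delta^2\phi)|\nabla v|^2\,dx.
\end{align*}
As $\varepsilon\to0$, we have $v\to u$ in $C(J;H^2)$, so these expressions converge uniformly on $J$ to the quadratic terms of \eqref{eq:virial}. By \eqref{eq:regularity} and dominated convergence, the last term of \eqref{eq:mollified} converges in $L^1(J)$ to
\begin{align*}
-2\re\int\overline F\,Au\,dx
&=-\int|x|^{-b}\Bigl(\frac4q\nabla\phi\cdot\nabla|u|^q+2(\Delta\phi)|u|^q\Bigr)dx\\
&=-\frac2q\int(p\Delta\phi+2bh)|x|^{-b}|u|^q\,dx.
\end{align*}
Here $|u|^q\in W^{1,1}_{\rm loc}$ for almost every $t$ by \eqref{eq:regularity}, and we integrated by parts using $\operatorname{div}(|x|^{-b}\nabla\phi)=|x|^{-b}(\Delta\phi-bh)$. The origin contributes nothing: since $|\nabla\phi|\le|x|$, cutting off a ball of radius $\delta$ creates a term of size $O\bigl(\int_{|x|\le\delta}|x|^{-b}|u|^q\,dx\bigr)$, which tends to zero with $\delta$.

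This proves \eqref{eq:virial} in time-integrated form. Its right-hand side is continuous in $t$ because $u\in C(J;H^2)$. Hence $\cM$ is of class $C^1$ and \eqref{eq:virial} holds at every time.

\begin{thebibliography}{99}

\bibitem{BMS} R.~Bai, M.~Majdoub and T.~Saanouni, \emph{Non-radial blow-up for a mass-critical fourth-order inhomogeneous nonlinear Schr\"odinger equation}, arXiv:2312.07002.

\bibitem{BL} T.~Boulenger and E.~Lenzmann, \emph{Blowup for biharmonic NLS}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017), 503--544.

\bibitem{CF} M.~Cardoso and L.~G.~Farah, \emph{Blow-up of non-radial solutions for the $L^2$ critical inhomogeneous NLS equation}, Nonlinearity \textbf{35} (2022), 4426--4436.

\bibitem{COW} Y.~Cho, T.~Ozawa and C.~Wang, \emph{Finite time blowup for the fourth-order NLS}, Bull. Korean Math. Soc. \textbf{53} (2016), 615--640.

\bibitem{LD} L.~Dinh, \emph{Finite-time blow-up of radial negative-energy solutions for the mass-critical biharmonic nonlinear Schr\"odinger equation}, arXiv:2612.08503.

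\bibitem{Dinh} V.~D.~Dinh, \emph{Non-radial finite time blow-up for the fourth-order nonlinear Schr\"odinger equations}, Appl. Math. Lett. \textbf{132} (2022), 108084.

\bibitem{DK} B.~Dyda and M.~Kassmann, \emph{On weighted Poincar\'e inequalities}, Ann. Acad. Sci. Fenn. Math. \textbf{38} (2013), 721--726.

\bibitem{Karpman} V.~I.~Karpman, \emph{Stabilization of soliton instabilities by higher-order dispersion: fourth-order nonlinear Schr\"odinger-type equations}, Phys. Rev. E \textbf{53} (1996), R1336--R1339.

\bibitem{KS} V.~I.~Karpman and A.~G.~Shagalov, \emph{Stability of solitons described by nonlinear Schr\"odinger-type equations with higher-order dispersion}, Phys. D \textbf{144} (2000), 194--210.

\bibitem{Lin} C.-S.~Lin, \emph{Interpolation inequalities with weights}, Comm. Partial Differential Equations \textbf{11} (1986), 1515--1538.

\bibitem{LZ} X.~Liu and T.~Zhang, \emph{Bilinear Strichartz's type estimates in Besov spaces with application to inhomogeneous nonlinear biharmonic Schr\"odinger equation}, J. Differential Equations \textbf{296} (2021), 335--368; arXiv:2103.08154.

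\bibitem{ND-system} N.~U.~C.~Nguyen and V.~D.~Dinh, \emph{Finite-time blow-up for the four-dimensional mass-critical quadratic nonlinear Schr\"odinger system without mass resonance}, arXiv:2608.18453.

\bibitem{ND} N.~U.~C.~Nguyen and V.~D.~Dinh, \emph{Nonradial finite-time blow-up for the mass-critical inhomogeneous biharmonic NLS}, arXiv:2610.24244.

\bibitem{Nirenberg} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{OT} T.~Ogawa and Y.~Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations \textbf{92} (1991), 317--330.

\bibitem{OT1} T.~Ogawa and Y.~Tsutsumi, \emph{Blow-up of $H^1$ solutions for the one-dimensional nonlinear Schr\"odinger equation with critical power nonlinearity}, Proc. Amer. Math. Soc. \textbf{111} (1991), 487--496.

\end{thebibliography}

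\end{document}
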